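\documentclass[pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathbf e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Superfluidity without a Condensate; Lifetimes of Currents in a One-Dimensional Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that persistent currents in a ring of repulsive bosons withstand a weak impurity in the thermodynamic limit, at every finite interaction strength. At fixed density, the winding number of $N$ particles survives for times of order $N^\nu$ for every $\nu<K_*$. The exponent $K_*$ is determined by the Lieb--Liniger ground state energy, always exceeds one, and is asymptotic to the Luttinger parameter at weak and strong coupling. The level splitting at the crossing point of the swallowtail is $O(N^{-\nu})$. The allowed impurity strength is independent of $N$. The proof treats the full many-body Hamiltonian, without mode truncation, mean-field theory, or bosonization, and is not limited to a finite order in the impurity.
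\end{abstract}
\maketitle

\section{Introduction}

A superfluid confined to a ring can carry different quantized currents at the same rotation rate, depending on how it was prepared. This hysteresis has been observed in atomic gases \cite{eckel}. Mueller \cite{mueller} identified it as the physical content of the swallowtail loops in mean-field spectra, and calculated how fast an impurity destroys the current by quantum tunneling. His calculation keeps two single-particle modes. It requires both the interaction energy per particle and the impurity to be small compared with the single-particle level spacing. These conditions fail when the ring is enlarged at fixed density. Mean-field theory fails as well, because in one dimension the condensate is then depleted.

Here we prove that {\em long-lived currents require neither a condensate nor weak interactions.} For any finite repulsion and a sufficiently weak impurity, the lifetime exceeds the time that sound takes to circle the ring by a power of the system size. This addresses a question left open in \cite{mueller,polo}, namely how the superfluid behavior is lost at strong interactions. For large rings and weak impurities it persists all the way up to, but not including, the impenetrable limit.

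The rest of the introduction reviews earlier work and explains the mechanism. Section~\ref{model} defines the model and states the results. Section~\ref{clean} treats the clean ring, and section~\ref{imp} adds the impurity.

\subsection{Quantum phase slips}

The expected behavior is known from effective theories. Kane and Fisher \cite{kf} argued that backscattering from an impurity is irrelevant in a Luttinger liquid with parameter $K>1$. For bosons on a ring this gives a phase slip amplitude proportional to $N^{-K}$, and decay rates which are powers of the velocity or temperature \cite{kashurnikov,kagan,buchler}. In the microscopic model the drag force has been studied to lowest order in the impurity \cite{drag}, and finite rings with a barrier have been studied numerically \cite{cominotti}. Polo et al.\ \cite{polo} followed an imprinted current in time. They found self-trapping in mean-field theory and none for impenetrable bosons.

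Rigorous results on superfluidity \cite{lsy,kmsy} concern the response of the ground state energy to slow rotation, in limits where the gas is condensed. We know of no earlier proof of a long lifetime for the one-dimensional Bose gas at fixed density, interaction, and impurity strength. The power law itself is the prediction of \cite{kf,kashurnikov,kagan,buchler}. Our contribution is to prove such a law for the exact dynamics, uniformly over all low energy states.

\subsection{Screening by fluctuations}

A phase slip transfers momentum $2\pi$ times the density to the impurity. Its amplitude therefore changes sign if the nearby fluid is displaced by half an interparticle spacing. Zero-point motion supplies such displacements at every wavelength, and each factor $M$ in wavelength reduces the amplitude by roughly $M^{-K_*}$. A time interval which is $M$ times longer offers $M$ times more opportunities to slip. Slips thus become rare if $K_*>1$.

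We make the first effect precise by displacing the particles by complex amounts. This adapts the complex rotations of McBryan and Spencer \cite{ms}, in the form of an analytic distortion \cite{hunziker}. We handle the second by grouping imaginary time into blocks and assigning each block a winding number by majority vote. The vote discards short-lived pairs of opposite slips, whose effect on the energy then never has to be calculated. The resulting recursion is modeled on the scaling theory of Anderson, Yuval, and Hamann \cite{ayh} and on renormalization arguments for classical $1/r^2$ chains \cite{chains}. Here it is carried out with operator norms.

\section{Microscopic model}\label{model}

\subsection{The rotating ring}

We set $\hbar=2m=1$ and take the mean interparticle spacing as the unit of length, so that $N$ bosons occupy a ring of length $N$. In the rotating frame,
\begin{equation}\label{ham}
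H_\Phi=\sum_j(p_j-\Phi/N)^2+2\gamma\sum_{i<j}\delta(x_i-x_j)+\lambda\sum_j v(x_j).
\end{equation}
The impurity $v$ is any real measure supported in $[-1,1]$ with total variation at most one, for example $v=\delta(x)$. In the units of \cite{mueller} the interaction is $g=2\gamma N$ and the point scatterer has strength $\lambda N$.

Let $E_g$ and $\Psi_0$ be the ground state energy and the real ground state at $\Phi=0$, and put $\hat H=H_0-E_g$. A superscript ${\rm c}$ refers to the clean ring at rest, $\lambda=\Phi=0$. The total momentum $P$ defines the winding number
\[
\hat w=\lfloor P/2\pi+1/2\rfloor ,
\]
and $\Pi_w$ projects onto $\hat w=w$. The boost $\mathcal B=\exp(2\pi i\sum_jx_j/N)$ raises $\hat w$ by one and transforms $H_\Phi$ into $H_{\Phi+2\pi}$. Hence $\Psi_w=\mathcal B^w\Psi_0$ is the ground state at $\Phi=2\pi w$.

We use the local densities, understood as quadratic forms,
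\begin{align*}
\cN[f]&=\sum_jf(x_j),&\cP[f]&=\tfrac12\sum_j\{f(x_j),p_j\},\\
\cK[f]&=\sum_jp_jf(x_j)p_j,&\cV[f]&=2\gamma\sum_{i<j}f(x_i)\delta(x_i-x_j).
\end{align*}
For real $f$, the diamagnetic inequality $|(p_j+f)\psi|\ge|\partial_j|\psi||$ gives
\begin{equation}\label{dia}
\hat H+2\cP[f]+\cN[f^2]\ge0 .
\end{equation}
In particular $H_\Phi\ge E_g$. We write $\chi_E$ for the projection onto $H_\Phi-E_g\le E$.

Let $\varepsilon(\gamma)$ be the ground state energy per particle of the infinite clean gas. It is analytic, increasing, and concave, behaves as $\gamma$ for small $\gamma$, and tends to $\pi^2/3$ for large $\gamma$ \cite{ll}. Define
\begin{equation}\label{kstar}
\kappa=3\varepsilon-2\gamma\varepsilon',\qquad K_*=\pi/\sqrt\kappa .
\end{equation}
Since $0<\gamma\varepsilon'\le\varepsilon<\pi^2/3$, we have $0<\kappa<\pi^2$. Thus $K_*>1$ for every finite $\gamma>0$.

\subsection{Results and limits of validity}

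\noindent{\bf Theorem.} {\em Let $0<\gamma<\infty$, $1<\nu<K_*$, and $\eta>0$. There are positive constants $\lambda_*$, $E_*$, and $A$, depending only on $\gamma,\nu,\eta$, such that the following hold for all $N,\Phi,w,t$, whenever $|\lambda|\le\lambda_*$ and $1/N\le E\le E_*$.

(a) The winding number of low energy states is nearly conserved:
\[
\big\|[\Pi_w,e^{-itH_\Phi}]\,\chi_E\big\|\le\eta+A|t|E^\nu .
\]

(b) If $E\ge(\Phi-2\pi w)^2/N$, then
\[
\big\|(1-\Pi_w)\,e^{-itH_\Phi}\Psi_w\big\|\le\eta+A|t|E^\nu .
\]

(c) Every eigenvalue of $H_\pi$ not exceeding $E_g+E$ is degenerate or lies within $AE^\nu$ of another eigenvalue.}

\medskip
Part (b) expresses hysteresis. A gas is cooled at rotation $2\pi w$, and the rotation is then switched to $\Phi$. For fixed $w$ and $\Phi$ we may take $E$ of order $1/N$, so the gas keeps its winding for a time of order $N^\nu$. Sound circles the ring in a time of order $N$.

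Part (c) concerns the point where the branches of the swallowtail cross. The trial state $\Psi_0$ shows that the ground state of $H_\pi$ is covered with $E=\pi^2/N$. The lowest splitting is therefore $O(N^{-\nu})$, far below the phonon spacing $1/N$.

The restriction to finite $\gamma$ is necessary. At $\gamma=\infty$ the spectrum is that of free fermions, with a half-filled doublet at the Fermi level when $\Phi=\pi$. A weak point scatterer splits it by about $2|\lambda|/N$, so (c) fails for every $\nu>1$.

The optimal exponent is expected to be the Luttinger parameter $K=\pi/\sqrt{\kappa+\gamma^2\varepsilon''/2}\ge K_*$. Both $K$ and $K_*$ behave as $\pi/\sqrt\gamma$ at weak coupling. At strong coupling $K\simeq1+4/\gamma$ and $K_*\simeq1+10/(3\gamma)$. We do not close this difference or bound the lifetime from above. We also do not evaluate $\lambda_*$, which may shrink as $\gamma\to\infty$.

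\section{Energy landscape without the impurity}\label{clean}

We need two properties of the clean gas, and obtain both from the Bethe ansatz. Let $\theta(k)=2\arctan(k/\gamma)$. For $n$ particles on a ring of length $l$, a complete set of eigenstates is labeled by integers $m_1\le\dots\le m_n$ \cite{ll,dorlas}. The roots $k_1<\dots<k_n$ solve
\begin{equation}\label{bethe}
F_j(k)\equiv lk_j+\sum_i\theta(k_j-k_i)=2\pi\Big(j-\frac{n+1}2+m_j\Big).
\end{equation}
The energy is $|k|^2=\sum k_j^2$ and the momentum is $\sum k_j$. The ground state has all $m_j=0$.

\subsection{The barrier between current states}

We first show that, for every $N$,
\begin{equation}\label{barrier}
\hat H^{\rm c}\ge\pi c^2\dist(P,2\pi\mathbb Z),\qquad c=\gamma/(\gamma+2).
\end{equation}
Take $n=l=N$, and let $\bar m$ be the mean of the $m_j$, so that $P=2\pi\bar m$. With $k^0$ the ground state roots, set
\[
k'_j=k^0_j+\frac{2\pi}N\big[\bar m+c(m_j-\bar m)\big].
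\]
This sequence is increasing and has the same sum as $k$. Note that
\[
\sum_{j>p}F_j(k)=N\sum_{j>p}k_j+\sum_{i\le p<j}\theta(k_j-k_i).
\]
Using $\theta'\le2/\gamma$ and $\sum_{i\le p<j}(m_j-m_i)=N\sum_{j>p}(m_j-\bar m)$, we find
\begin{equation}\label{sub}
\sum_{j>p}F_j(k')\le\sum_{j>p}\big[F_j(k^0)+2\pi m_j\big]=\sum_{j>p}F_j(k).
\end{equation}

Let $d=k'-k$ and $D_p=\sum_{j>p}d_j$, and choose $p$ to maximize $D_p$. For $i\le p<j$, concavity of $\theta$ on the positive axis gives
\[
\theta(k'_j-k'_i)-\theta(k_j-k_i)\ge\theta'(k'_j-k'_i)\,(d_j-d_i).
\]
The positive weights $\theta'(k'_j-k'_i)$ decrease as either index moves away from $p$. By the choice of $p$, all sums $\sum_{p<j\le q}d_j$ are nonnegative and all sums $\sum_{q<i\le p}d_i$ are nonpositive. Summation by parts shows that the right side has a nonnegative sum over $i\le p<j$. Then (\ref{sub}) forces $\max_pD_p\le0$.

It follows that $k'\cdot d=\sum_p(k'_{p+1}-k'_p)D_p\le0$, and so
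\[
|k|^2\ge|k'|^2\ge|k^0|^2+\frac{4\pi c}N\sum_p(m_{p+1}-m_p)\sum_{j>p}k^0_j .
\]
Equation (\ref{bethe}) gives $k^0_{j+1}-k^0_j\ge2\pi c/N$, and hence $\sum_{j>p}k^0_j\ge\pi c\,p(N-p)/N$. Finally, $\bar m=m_N-\sum_p(m_{p+1}-m_p)p/N$ and $\dist(p/N,\mathbb Z)\le2p(N-p)/N^2$. Together these give (\ref{barrier}).

\subsection{Local densities}

Let $\cO$ be either $\cN$ or $3\cK+\cV$, and let $o$ be $1$ or $\kappa$ respectively. We show that for $\delta>0$ and Lipschitz $h\ge0$,
\begin{equation}\label{local}
\cO[h]\le(1+\delta)\,o\int h\,dx+C_\delta\|h\|_{BV}(1+\hat H^{\rm c}),
\end{equation}
where $\|h\|_{BV}=\|h\|_\infty+\|h'\|_1$ and $C_\delta$ is independent of $N$.

Let $f(\rho)=\rho^3\varepsilon(\gamma/\rho)$ be the bulk energy density. The ground state energy $E(n,l)$, with either periodic or Neumann boundary conditions, obeys
\begin{equation}\label{finite}
\big|\sqrt{E(n,l)}-\sqrt{l f(n/l)}\big|\le2\pi\sqrt n/l .
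\end{equation}
Indeed, monotonicity of $\theta$ implies $l|k-k'|\le|F(k)-F(k')|$ for any two vectors. Repeating each periodic ground state root $q$ times solves the ground state equations for $(qn,ql)$ with an error of at most $\pi q$ in each equation. Letting $q\to\infty$ proves the periodic case, with $\pi$ in place of $2\pi$.

Between repulsive Robin walls the ground state roots solve \cite{walls}
\[
2lk_j+\sum_{i\ne j}[\theta(k_j-k_i)+\theta(k_j+k_i)]=2\pi j-\vartheta_j ,
\]
with wall phases $0\le\vartheta_j\le2\pi$. The numbers $\pm k_j$ therefore solve the periodic ground state equations for $(2n,2l)$ with errors of at most $2\pi$. This gives (\ref{finite}) for Robin walls, and the Neumann case follows as the wall coupling tends to zero.

For small $s$, the operator $H^{\rm c}-s\cO[1]$ again describes a Lieb--Liniger gas. Its energy density $f_s(\rho)$ is $f(\rho)-s\rho$ in the first case and
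\[
(1-3s)\rho^3\,\varepsilon\Big(\frac{(1-s)\gamma}{(1-3s)\rho}\Big)
\]
in the second. In both cases $\partial_sf_s(1)=-o$ at $s=0$. Put $\mu=f'(1)$ and $\omega(s)=\min_\rho[f_s(\rho)-\mu\rho]$. The function $f$ is convex, analytic, and not affine, so at $s=0$ the only minimizer is $\rho=1$. Hence $\omega'(0)=-o$, and we can fix $s>0$ with $\omega(0)-\omega(s)\le s(1+\delta)o$.

The error in the lower bound on the energy given by (\ref{finite}) is at most $C\sqrt{\rho f_s(\rho)}$, while $f_s$ grows quadratically. The Neumann energy minus $\mu n$ is therefore at least $l\omega(s)-C$, for all $n$ and all $l\ge1$. Now cut the ring at the ends of an arc $I$ with $1\le|I|\le N-1$. Neumann conditions at the cuts can only lower the energy, so
\[
H^{\rm c}-s\cO[1_I]-\mu N\ge|I|\,\omega(s)+(N-|I|)\,\omega(0)-2C .
\]
Also $E^{\rm c}_g-\mu N\le N\omega(0)+C$ by (\ref{finite}). Thus
\[
\cO[1_I]\le(1+\delta)o|I|+C_\delta(1+\hat H^{\rm c}).
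\]
Shorter arcs can be enlarged and longer ones halved, so this holds for all arcs. Integrating over the level sets of $h$ gives (\ref{local}).

For a unit arc $I$ containing $x$ we have $|\psi(x)|^2\le\int_I(2|\psi|^2+|\psi'|^2)$. Consequently any positive measure $\sigma$ satisfies
\begin{equation}\label{point}
\cN[\sigma]\le C\|\sigma\|_1(1+\hat H^{\rm c}).
\end{equation}
For small $\lambda$ this implies
\begin{equation}\label{compare}
|E_g-E^{\rm c}_g|\le C|\lambda|,\qquad\hat H^{\rm c}\le2\hat H+C|\lambda| .
\end{equation}
We may therefore replace $\hat H^{\rm c}$ by $\hat H$ in (\ref{local}) and (\ref{point}).

\section{Persistent currents with the impurity}\label{imp}

By boosting we may assume $|\Phi|\le\pi$. Fix $K'$ and $\delta>0$ with $\nu<K'$ and $(1+\delta)^2K'<K_*$. We will choose a large odd integer $M$, then a long time $\ell_0$, and finally a small $\lambda_*$. Constants $C$ depend only on $\gamma$ and $\nu$, while constants $C_M$ may also depend on $M$. We write $\ee(x)=e^{2\pi ix}$.

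\subsection{Complex displacements}

Let $u(x,\tau)$ be a complex displacement field. It is periodic and smooth in $x$, and continuous and piecewise smooth in the imaginary time $\tau$. We require $|u'|\le1/10$, and $u'=0$ for $|x|\le1$. With $J=1+u'$ and $q=J''/2J^3-5J'^2/4J^4$, define
\begin{equation}\label{deformed}
\cH[u]=\cK[J^{-2}]+\cV[J^{-1}]+\cN[q+\lambda v]-i\cP[\dot u/J]-E_g .
\end{equation}
Let $T_I[u]$ be the propagator of $\dot\phi=-\cH[u]\phi$ across the time interval $I$. For each $N$ these forms are bounded on the Sobolev space $H^1$, and coercive after adding a constant. The propagator therefore exists \cite{lions}, and is analytic in parameters on which the forms depend analytically.

The basic identity is
\begin{equation}\label{ward}
T_I[u+\tilde u]=T_I[u]
\end{equation}
whenever $\tilde u$ vanishes at both ends of $I$ and also for $|x|\le1$. If $\lambda=0$ the last condition is unnecessary. To see this for real fields, substitute $\phi=\prod_jJ(x_j)^{1/2}\,\psi(\{x_j+u(x_j,\tau)\})$. Then $\psi$ obeys the imaginary time Schr\"odinger equation with the impurity displaced by $u(0,\tau)$. So $T_I[u]$ depends only on $u(0,\tau)$ and on $u$ at the ends of $I$. For complex fields, replace each field $u$ by $\re u+z\im u$ and continue from real $z$ to $z=i$.

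Call $u$ {\em slow on the scale} $\ell$ if, at all times,
\[
\ell\big(\|u''\|_1+\|\dot u'\|_1+\|\dot u\|_\infty\big)+\ell^2\|u'''\|_1\le\Lambda .
\]
For given $\Lambda$ and sufficiently large $\ell$, we claim that
\begin{equation}\label{norm}
\ln\|T_I[u]\|\le(1+\delta)S_I(\im u)+C_\Lambda|I|/\ell^2,
\qquad
S_I(h)=\int_I d\tau\!\int dx\,\big(\tfrac14\dot h^2+\kappa h'^2\big),
\end{equation}
uniformly in $N$.

Fix $\tau$. The form (\ref{deformed}) is covariant under real changes of coordinate. The change $x\to x+\re[u(x)-u(0)]$ is implemented by a unitary operator and leaves the impurity alone. It reduces $J$ to $1+i\xi$, with $\xi=\im u'/(1+\re u')$. Put
\[
\alpha=\im(\dot u/J)=(\im\dot u-\xi\re\dot u)/(1+\xi^2).
\]
We have $\re J^{-2}\ge1-3\xi^2$ and $\re J^{-1}\ge1-\xi^2$. Using (\ref{dia}) in the second line, we obtain for $0<\delta'<1$
\begin{align*}
\re\cH&\ge\hat H+\cP[\alpha]-(3\cK+\cV)[\xi^2]-\cN[|q|]\\
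&\ge\delta'\hat H-\frac{\cN[\alpha^2]}{4(1-\delta')}-(3\cK+\cV)[\xi^2]-\cN[|q|].
\end{align*}
Now apply (\ref{local}), with $\delta'$ in place of $\delta$, and (\ref{point}). The norms $\|\alpha^2\|_{BV}$, $\|\xi^2\|_{BV}$, and $\|q\|_1$ are $O(\ell^{-2})$, so the resulting multiples of $\hat H$ are absorbed by $\delta'\hat H$. Choosing $\delta'$ small and integrating $\partial_\tau\|\phi\|^2=-2\re\av{\phi,\cH\phi}$ proves (\ref{norm}).

We will also replace $\lambda$ in (\ref{deformed}) by a small complex $\lambda'$, keeping $E_g$ fixed. By (\ref{point}) this adds at most $C|I||\lambda'-\lambda|$ to the right side of (\ref{norm}).

The displacements we use are built from one logarithmic profile. Let
\[
r^2=(|\tau|-3)_+^2+(|x|-2)_+^2/4\kappa ,
\]
and let $g(x,\tau)$ be the convolution of $[1-\ln(1+r)/\ln(M/4)]_+$ with a smooth probability density supported in the unit disk. For large $M$, the function $g$ is supported in $|\tau|<M/2$, $|x|<2M$, and is independent of $x$ for $|x|\le1$. It satisfies $|\dot g|\le1$, and $g(0,\tau)=1$ for $|\tau|\le2$. Integration in polar coordinates gives
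\begin{equation}\label{profile}
S_{\mathbb R}(g)\le\frac{\pi^2+o(1)}{K_*\ln M},\qquad
\sup_\tau\int(\dot g^2+g'^2)\,dx\le\frac C{\ln^2M},
\end{equation}
as $M\to\infty$. Define
\[
Y=(K'/\pi)\ln M,\qquad R=e^{\pi Y}=M^{K'},\qquad
\mathcal R=\{a:|\re a|\le R,\ |\im a|\le Y\}.
\]
For large $M$ we then have $(1+\delta)^2S_{\mathbb R}(g)\le\pi/Y$.

Let $\ell_k=M^k\ell_0$, and let $n$ be the largest integer with $\ell_n\le N/4$. Write $g_j=g(x/\ell_j,(\tau-\tau_j)/\ell_j)$, with an arbitrary center $\tau_j$. For $0\le k\le n$, let $\cA_k$ be the set of fields
\begin{equation}\label{class}
u=b(\tau)-2i\Phi\tau/N+\sum_{j=k}^{n-1}a_jg_j ,
\end{equation}
where $a_j\in\mathcal R$, $|\Phi|\le\pi$, and $b$ is real with $|\dot b|\le2R/\ell_k$. These sets shrink as $k$ increases. The middle term represents rotation, since by itself it gives $\cH=H_\Phi-E_g-\Phi^2/N$.

Fields in $\cA_k$ are slow on the scale $\ell_k$, with $\Lambda=C_M$. By (\ref{profile}), the term $\im(a_jg_j)$ has action at most $C/\ell_j$ per unit time. The triangle inequality for $S^{1/2}$ and (\ref{norm}) then give, for large $\ell_0$,
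\begin{equation}\label{bounded}
S_I(\im u)\le C,\qquad\|T_I[u]\|\le C\qquad(u\in\cA_k,\ |I|\le2\ell_k).
\end{equation}
Next let $u\in\cA_{k+1}$ and $a\in\mathcal R$, and let $I_1,I_2$ be disjoint parts of an interval of length $2\ell_{k+1}$. Since $S(h_1+h_2)\le(1+\delta)S(h_1)+(1+1/\delta)S(h_2)$, we obtain
\begin{equation}\label{key}
\|T_{I_1}[u-ag_k]\|\,\|T_{I_2}[u-ag_k]\|\le Ce^{\pi(\im a)^2/Y}\le Ce^{\pi|\im a|}.
\end{equation}
It will be essential that the constants in (\ref{bounded}) and (\ref{key}) do not depend on $M$.

\subsection{Winding on the shortest time scale}

Our small parameter is
\[
\zeta=\ell_0^{-1/4}+\ell_0|\lambda| ,
\]
and $O(\zeta)$ denotes a quantity of norm at most $C_M\zeta$. A {\em base block} $B$ is a time interval of length $\ell_0$. The ramp $r_B(\tau)$ rises linearly from 0 to 1 across $B$ and is constant on either side. Adding $sr_B$ to $u$ slides the gas past the impurity by a distance $s$. We need two estimates on this operation.

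The first says that the timing of the slide hardly matters. Let $I$ consist of one or two base blocks, and let $u$ be a field in $\cA_0$ plus ramps of height at most one. If $\beta(\tau)$ vanishes at both ends of $I$, then
\begin{equation}\label{timing}
\partial_zT_I[u+z\beta]\big|_{z=0}=O(\zeta)\,\ell_0\|\dot\beta\|_\infty .
\end{equation}
To prove this, normalize $\ell_0\|\dot\beta\|_\infty=1$. Let $h$ be a fixed smooth function equal to one on $[-1,1]$ and supported in $[-2,2]$. By (\ref{ward}),
\[
T_I[u+z\beta]=T_I[u+z\beta(\tau)h(x/\ell_0)].
\]
By (\ref{norm}) the right side is bounded by $C_M$ for complex $|z|\le1$ and $|\lambda'|\le1/\ell_0$. At $\lambda'=0$ it does not depend on $z$, again by (\ref{ward}). Cauchy's estimate in $z$ and the Schwarz lemma in $\lambda'$ give (\ref{timing}).

The second says that a slide measures the winding. For $u\in\cA_0$ and real $|s|\le1$,
\begin{equation}\label{measure}
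T_B[u+sr_B]=\ee(s\hat w)\,T_B[u]+O(\zeta)=T_B[u]\,\ee(s\hat w)+O(\zeta).
\end{equation}
By the Schwarz lemma, setting $\lambda'=0$ costs $O(\zeta)$. Then (\ref{ward}) lets us replace $r_B$ by a ramp $\tilde r$ which rises only on the final subinterval $I$, of length $\ell_0^{1/2}$. Write $u=b+u_1$, with $b$ as in (\ref{class}). For complex $|z|\le\ell_0^{1/4}$, the field $b+s\tilde r+zu_1$ is slow on the scale $|I|$, and its imaginary part has action at most $C_M$ on $I$. The Schwarz lemma in $z$ gives
\[
T_I[u+s\tilde r]=e^{i(s+\bar b)P}e^{-|I|(H^{\rm c}-E_g)}+O(\zeta),
\]
where $\bar b$ is the increment of $b$ across $I$. By (\ref{barrier}), replacing $e^{isP}$ by $\ee(s\hat w)$ here costs at most $C/|I|$. Comparison with $s=0$ proves the first equality in (\ref{measure}). Using the initial subinterval proves the second.

We now split the propagator exactly according to winding. Choose a smooth $\varphi\ge0$ supported in $[-3/4,3/4]$ with $\sum_{m\in\mathbb Z}\varphi(s+m)=1$, and set
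\[
G^w_B[u]=\int\varphi(s)\,\ee(-sw)\,T_B[u+sr_B]\,ds,\qquad w\in\mathbb Z .
\]
For a function $\phi$ of the labels of consecutive base blocks, define the operator
\begin{equation}\label{bracket}
\av\phi_u=\sum_{w_1,\dots,w_p}\phi(w_1,\dots,w_p)\,G^{w_p}_{B_p}[u]\cdots G^{w_1}_{B_1}[u].
\end{equation}
The propagator is entire in $s$, so $\|G^w_B\|$ decays faster than any power of $w$ and all such sums below converge absolutely. Brackets factorize over consecutive time intervals. They also obey (\ref{ward}), because each product in (\ref{bracket}) is an integral of propagators $T_I[u+\sum_is_ir_{B_i}]$.

On a single block, Poisson summation gives
\begin{equation}\label{poisson}
\av{\ee(sw)}_u=\sum_m\varphi(s+m)\,T_B[u+(s+m)r_B].
\end{equation}
In particular $\av1_u=T_B[u]$ and $2\pi i\av w_u=\partial_sT_B[u+sr_B]|_{s=0}$.

\subsection{Winding on longer time scales}

A {\em $k$-block} is an interval of length $\ell_k$. We label it recursively, starting from the base labels. A $(k+1)$-block consists of $M$ consecutive $k$-blocks with labels $W_i$, the central one being $W_0$. Its label is
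\begin{equation}\label{vote}
\overline W=\begin{cases}W_2&\text{if }W_{-2}=W_2,\\W_0&\text{otherwise.}\end{cases}
\end{equation}
If all labels agree except on two adjacent blocks, this rule returns the common value.

We measure the strength of phase slips at level $k$ by
\begin{equation}\label{fugacity}
z_k=\sup\big\|\av{(W'-W)\,\ee(sW+s'W')}_u\big\| .
\end{equation}
Here $W,W'$ label two adjacent $k$-blocks, and the supremum is over real $s,s'$ and $u\in\cA_k$. Our goal is to show that, for large $M$ and then small $\zeta$,
\begin{equation}\label{flow}
z_0=O(\zeta),\qquad z_{k+1}\le M^{1-\nu}z_k\quad(k<n).
\end{equation}

For $k=0$, differentiate $\av{\ee((s-\sigma)w+(s'+\sigma)w')}_u$ with respect to $\sigma$, using (\ref{poisson}). Terms containing $\varphi'$ are $O(\zeta)$ by (\ref{measure}), since $\sum_m\varphi'(s+m)=0$. The remaining terms are $O(\zeta)$ by (\ref{timing}) with $\beta=r_{B'}-r_B$. Thus $z_0=O(\zeta)$.

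Suppose now that (\ref{flow}) has been established up to level $k$, so that $\sum_{j\le k}z_j=O(\zeta)$ uniformly in $k$. We derive two consequences here, and use them in the next subsection to bound $z_{k+1}$.

If $\phi(W_1,\dots,W_p)=\int\ee(\sum_is_iW_i)\,d\mu(s)$ for a complex measure $\mu$ on the torus, let $\|\phi\|_F$ be the total variation of $\mu$. This norm is submultiplicative, and does not increase when variables are set equal. The indicator $1[W-W'=m]$ has norm one, so $\|\ee(s\overline W)\|_F\le3$. We will also use
\begin{equation}\label{diff}
\ee(sW')-\ee(sW)=2\pi i\,(W'-W)\int_0^s\ee\big(\sigma W'+(s-\sigma)W\big)\,d\sigma ,
\end{equation}
where by periodicity we may take $0\le s\le1$.

Write $\Delta_i=W_{i+1}-W_i$. Suppose that $\|\av{\ee(sW)}_u\|\le C$ on $j$-blocks for $u\in\cA_j$. Expanding $\phi$ in characters and factorizing then gives, on any string of at most $2M$ such blocks,
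\begin{equation}\label{rule}
\|\av{\Delta_i\phi}_u\|\le C_M\|\phi\|_F\,z_j,\qquad
\|\av{\Delta_i\Delta_l\phi}_u\|\le C_M\|\phi\|_F\,z_j^2\quad(|i-l|\ge2).
\end{equation}

\subsubsection{Labels on different scales agree}

Let $B$ be a $j$-block with label $W$, where $j\le k$, and let $u\in\cA_j$. We claim that
\begin{gather}
\av{W-w_i}_u=O(\zeta)\quad\text{for every base label $w_i$ in $B$},\label{agree1}\\
\av{\ee(sW)}_u=\ee(s\hat w)\,T_B[u]+O(\zeta)=T_B[u]\,\ee(s\hat w)+O(\zeta).\label{agree2}
\end{gather}
Argue by induction on $j$, and telescope along the chain of blocks containing a given base block. By (\ref{vote}), the difference between successive labels in the chain is a sum of at most $M$ terms $\Delta_p\phi$ with $\|\phi\|_F\le1$. By (\ref{diff}) the same is true of their exponentials, with $\|\phi\|_F\le C$. The rest of $B$ contributes two plain propagators, bounded by (\ref{bounded}).

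By (\ref{rule}) the total error is at most $C_M\sum_{l<j}z_l=O(\zeta)$. This proves (\ref{agree1}). Taking the last or the first base block, and using (\ref{measure}) and (\ref{poisson}), proves (\ref{agree2}). For small $\zeta$, the norm of (\ref{agree2}) exceeds the constant in (\ref{bounded}) by at most one. The hypothesis of (\ref{rule}) therefore holds with the same constant at every level.

\subsubsection{A slow slide produces a phase}

Consider a $k$-block with label $W$, followed or preceded by $p$ further $k$-blocks. Let $\beta(\tau)$ be real and constant on the labeled block, with $|\dot\beta|\le R/\ell_k$ and total increment $\bar\beta$. If $u+\sigma\beta\in\cA_k$ for $0\le\sigma\le1$, then
\begin{equation}\label{slide}
\av{\ee(sW)}_{u+\beta}=\av{\ee((s+\bar\beta)W)}_u+O(\zeta),
\end{equation}
with a constant that also depends on $p$.

To prove this, put $s_\sigma=s+(1-\sigma)\bar\beta$ and let $\beta_i$ be the increment of $\beta$ across the $i$th base block. On that block, $\beta$ is the sum of $\beta_ir_{B_i}$, a constant, and a function vanishing at both ends. By (\ref{timing}) the last part contributes $O(\zeta)\ell_0/\ell_k$ to a derivative in $\sigma$, and there are $p\ell_k/\ell_0$ such blocks. Hence
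\[
\frac d{d\sigma}\av{\ee(s_\sigma W)}_{u+\sigma\beta}
=2\pi i\sum_i\beta_i\,\av{(w_i-W)\,\ee(s_\sigma W)}_{u+\sigma\beta}+O(\zeta).
\]
Write $w_i-W$ as the difference between $w_i$ and the label of its own $k$-block, plus at most $p$ jumps $\pm\Delta_l$. Each bracket is then $O(\zeta)$ by (\ref{agree1}) and (\ref{fugacity}). Since $\sum_i|\beta_i|\le pR$, equation (\ref{slide}) follows.

\subsection{Suppression of phase slips}

Take $u\in\cA_{k+1}$ and two adjacent $(k+1)$-blocks, with labels $\overline W$ and $\overline W'$. Number their $k$-blocks so that the two central ones have indices $0$ and $M$. By (\ref{vote}),
\[
\overline W'-\overline W=\sum_{i=0}^{M-1}c_i\Delta_i .
\]
Here $c_0=c_1=1[W_{-2}\ne W_2]$, $c_{M-2}=c_{M-1}=1[W_{M-2}\ne W_{M+2}]$, and all other $c_i$ equal one. The function which defines $z_{k+1}$ is therefore $\sum_i\Delta_i\phi_i$, with
\[
\phi_i=c_i\,1[\overline W\ne\overline W']\,\ee(s\overline W+s'\overline W'),\qquad\|\phi_i\|_F\le36 .
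\]
For this bound we used $1[\overline W=\overline W']=\int_0^1\ee(\sigma(\overline W-\overline W'))\,d\sigma$.

\subsubsection{Several slips}

Let $\tilde\phi_i$ be $\phi_i$ with all labels before $W_{i-1}$ set equal to $W_{i-1}$, and all labels after $W_{i+2}$ set equal to $W_{i+2}$. It depends on four labels and has $\|\tilde\phi_i\|_F\le36$.

The difference $\phi_i-\tilde\phi_i$ vanishes unless $\Delta_l\ne0$ for some $l$ with $|l-i|\ge2$. Split it according to the first such $l$. By (\ref{diff}), the indicator $1[\Delta_l\ne0]=\int_0^1[1-\ee(s\Delta_l)]\,ds$ is $\Delta_l$ times a function of norm at most $\pi$. The second bound in (\ref{rule}) then gives
\begin{equation}\label{second}
\|\av{\Delta_i(\phi_i-\tilde\phi_i)}_u\|\le C_Mz_k^2=O(\zeta)\,z_k .
\end{equation}

\subsubsection{An isolated slip}

It remains to bound $X=\av{\Delta_i\tilde\phi_i}_u$. If $W_{i-1}=W_{i+2}$, both votes in $\tilde\phi_i$ return this common value, and $\tilde\phi_i=0$. Thus only histories with a net change of winding contribute.

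Center $g_k$ at the boundary between blocks $i$ and $i+1$, and put $\beta(\tau)=g_k(0,\tau)$. Then $g_k$ vanishes at both ends of the full interval, and $\beta=1$ on blocks $i-1,\dots,i+2$. For real $|a|\le R$, equation (\ref{ward}) gives
\[
X=\av{\Delta_i\tilde\phi_i}_{u-ag_k+a\beta}.
\]
The fields $u-ag_k+\sigma a\beta$ with $0\le\sigma\le1$ belong to $\cA_k$, because $2R/\ell_{k+1}+R/\ell_k\le2R/\ell_k$.

Expand $\tilde\phi_i$ in characters. Each term factorizes into an early part ending with block $i-1$, the pair $i,i+1$, and a late part beginning with block $i+2$. The pair has norm at most $z_k$. Applying (\ref{slide}) to the other two parts, where $a\beta$ has increments $a$ and $-a$, yields
\begin{equation}\label{harmonics}
X=\sum_{m\ne0}\ee(am)\,X_m(a)+O(\zeta)\,z_k ,
\end{equation}
where
\[
X_m(a)=\av{\Delta_i\,\tilde\phi_i\,1[W_{i-1}-W_{i+2}=m]}_{u-ag_k}.
\]

Each $X_m(a)$ is analytic on $\mathcal R$, and $u-ag_k\in\cA_k$ throughout $\mathcal R$. The four labeled blocks contribute a factor of norm at most $Cz_k$, with $C$ independent of $M$. The remaining blocks contribute two plain propagators, bounded by (\ref{key}). When $\im a$ has the sign of $m$, we therefore have
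\[
\|\ee(am)X_m(a)\|\le Cz_k\,e^{-\pi(2|m|-1)|\im a|}\le Cz_k\,e^{-\pi|m||\im a|}.
\]

Average (\ref{harmonics}) over $[-R,R]$ with the normalized weight $3(1-a^2/R^2)/4R$. In the $m$th term, deform the contour to the boundary of $\mathcal R$ in the half plane where $\im a$ has the sign of $m$. On the horizontal side the weight is at most $C/R$, and the contribution is at most $Cz_kR^{-|m|}$. On the vertical sides the weight is at most $C|\im a|/R^2$, and the contribution is at most $Cz_k/(mR)^2$. Summing over $m\ne0$ gives
\[
\|X\|\le\big[CM^{-K'}+O(\zeta)\big]z_k .
\]
Adding (\ref{second}) and summing over the $M$ values of $i$, we find
\[
z_{k+1}\le\big[CM^{1-K'}+C_M\zeta\big]z_k .
\]
Since $K'>\nu$, the factor in brackets is below $M^{1-\nu}$ for large $M$ and then small $\zeta$. Neither choice depends on $k$ or $N$. This proves (\ref{flow}).

\subsection{Lifetime and level splitting}

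We now return to real time and prove the theorem. Since $\eta$ is arbitrary, it suffices to obtain errors which are fixed multiples of $\eta$.

\subsubsection{Conservation of winding}

Take $E_*\le1/4\ell_0$, and let $\ell=\ell_k$ be the largest scale with $\ell E\le1/4$. Then $k\le n$, because $E\ge1/N$. For $u=-2i\Phi\tau/N$ and a single $k$-block, put
\[
Q=e^{-\ell(H_\Phi-E_g)},\qquad Z=e^{-\ell\Phi^2/N}\av{\ee(sW)}_u .
\]
By (\ref{agree2}), (\ref{diff}), and (\ref{fugacity}),
\[
Z=\ee(s\hat w)\,Q+O(\zeta),\qquad\|[Z,Q]\|\le2\pi z_k .
\]
For any fixed smooth $h$ of compact support, its Fourier representation gives $\|[Z,h(Q)]\|\le Cz_k$.

On the range of $\chi_E$ we have $e^{-1/4}\le Q\le1$. Choose $h$ equal to one on this interval and zero below $e^{-1}$. This shows that the part of $Z\chi_E$ lying in $Q<e^{-1}$ has norm at most $Cz_k$. Next choose a real $h$ with $h(x)=-\ln x$ on $[e^{-1},1]$. The unitary operator $e^{-ith(Q)/\ell}$ agrees with $e^{-it(H_\Phi-E_g)}$ on $Q\ge e^{-1}$, and its commutator with $Z$ has norm at most $Cz_k|t|/\ell$. Hence
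\[
\|[Z,e^{-itH_\Phi}]\chi_E\|\le Cz_k(1+|t|/\ell).
\]
Multiply on the right by $Q^{-1}\chi_E$, which is bounded and commutes with $H_\Phi$. By (\ref{flow}), $z_k/\ell\le z_0\ell_0^{\nu-1}(4ME)^\nu$. For small $\zeta$ we conclude that
\begin{equation}\label{main}
\|[\ee(s\hat w),e^{-itH_\Phi}]\chi_E\|\le\eta+A|t|E^\nu\qquad\text{for all real }s.
\end{equation}
Part (a) follows from $\Pi_w=\int_0^1\ee(s(\hat w-w))\,ds$.

\subsubsection{Hysteresis}

We first check that $\Psi_0$ has winding zero with high probability. Apply (\ref{slide}) at level $n$ with $u=0$, and let $\beta$ rise linearly by $s\in[0,1]$ over the $p$ blocks preceding the labeled one. With $\tau=p\ell_n$, equations (\ref{slide}) and (\ref{agree2}) give
\[
\ee(s\hat w)\Psi_0=e^{-\ell_n\hat H}e^{-\tau\hat H+isP}\Psi_0+O(\zeta).
\]
For complex $s$, inequality (\ref{dia}) implies $\|e^{-\tau\hat H+isP}\|\le e^{N(\im s)^2/4\tau}$. Cauchy's estimate on circles of radius $2\sqrt{\tau/N}$ then gives
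\[
\|e^{-\tau\hat H+isP}-e^{-\tau\hat H}\|\le2\sqrt{N/\tau}\le4\sqrt{M/p}.
\]
Choose $p$ large and then $\zeta$ small, and average over $s$. This gives $\|(1-\Pi_0)\Psi_0\|\le\eta$, and a boost gives $\|(1-\Pi_w)\Psi_w\|\le\eta$.

Since $\Psi_0$ is real, the mean of $H_\Phi-E_g$ in $\Psi_w$ is $(\Phi-2\pi w)^2/N\le E$. Therefore $\|(1-\chi_{E/\eta^2})\Psi_w\|\le\eta$. Applying (a) at energy $E/\eta^2$ proves (b), after decreasing $E_*$ and increasing $A$.

\subsubsection{The level crossing}

Let $\psi$ be a normalized, nondegenerate eigenstate of $H_\pi$ in the range of $\chi_E$. We may assume $\eta<1/8$. Put $t_*=\eta/(AE^\nu)$, and suppose that all other eigenvalues are at least $2/t_*$ away from its eigenvalue $E_\psi$. By (\ref{main}),
\[
\|(e^{-it(H_\pi-E_\psi)}-1)\,\ee(s\hat w)\psi\|\le2\eta\qquad(|t|\le t_*).
\]
Average over these times, and use $|\sin x/x|\le1/2$ for $|x|\ge2$. The component of $\ee(s\hat w)\psi$ orthogonal to $\psi$ then has norm at most $4\eta$. The probabilities $p_w=\|\Pi_w\psi\|^2$ thus satisfy
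\begin{equation}\label{pure}
\sum_wp_w^2=\int_0^1|\av{\psi,\ee(s\hat w)\psi}|^2\,ds\ge1-16\eta^2>3/4 .
\end{equation}

On the other hand, complex conjugation followed by $\mathcal B$ is a symmetry of $H_\pi$ which sends $P$ to $2\pi-P$. In the state $\psi$, the events $P>\pi$ and $P<\pi$ therefore each have probability at most $1/2$. From $H_{2\pi}\ge E_g$ we get $\hat H\le2(H_\pi-E_g)+2\pi^2/N$. By (\ref{barrier}) and (\ref{compare}), the event $P=\pi$ then has probability at most $C(E+|\lambda|)$. This is below $1/4$ if $E_*$ and $\lambda_*$ are small. Hence every $p_w\le3/4$, contradicting (\ref{pure}).

Another eigenvalue must therefore lie within $2AE^\nu/\eta$ of $E_\psi$. After a final increase of $A$ this is (c), and the theorem is proved.

\begin{thebibliography}{99}

\bibitem{eckel} S. Eckel et al., Nature {\bf 506}, 200 (2014).

\bibitem{mueller} E. J. Mueller, Phys. Rev. A {\bf 66}, 063603 (2002); cond-mat/0207677.

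\bibitem{polo} J. Polo, R. Dubessy, P. Pedri, H. Perrin, and A. Minguzzi, Phys. Rev. Lett. {\bf 123}, 195301 (2019).

\bibitem{kf} C. L. Kane and M. P. A. Fisher, Phys. Rev. Lett. {\bf 68}, 1220 (1992).

\bibitem{kashurnikov} V. A. Kashurnikov, A. I. Podlivaev, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. B {\bf 53}, 13091 (1996).

\bibitem{kagan} Yu. Kagan, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. A {\bf 61}, 045601 (2000).

\bibitem{buchler} H. P. B\"uchler, V. B. Geshkenbein, and G. Blatter, Phys. Rev. Lett. {\bf 87}, 100403 (2001).

\bibitem{drag} G. E. Astrakharchik and L. P. Pitaevskii, Phys. Rev. A {\bf 70}, 013608 (2004); A. Yu. Cherny, J.-S. Caux, and J. Brand, Phys. Rev. A {\bf 80}, 043604 (2009).

\bibitem{cominotti} M. Cominotti, D. Rossini, M. Rizzi, F. Hekking, and A. Minguzzi, Phys. Rev. Lett. {\bf 113}, 025301 (2014).

\bibitem{lsy} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. B {\bf 66}, 134529 (2002).

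\bibitem{kmsy} M. K\"onenberg, T. Moser, R. Seiringer, and J. Yngvason, New J. Phys. {\bf 17}, 013022 (2015).

\bibitem{ms} O. A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977).

\bibitem{hunziker} W. Hunziker, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 45}, 339 (1986).

\bibitem{ayh} P. W. Anderson, G. Yuval, and D. R. Hamann, Phys. Rev. B {\bf 1}, 4464 (1970).

\bibitem{chains} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 84}, 87 (1982); H. Duminil-Copin, C. Garban, and V. Tassion, {\em Long-range models in 1D revisited}, arXiv:2011.04642.

\bibitem{ll} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).

\bibitem{dorlas} C. N. Yang and C. P. Yang, J. Math. Phys. {\bf 10}, 1115 (1969); T. C. Dorlas, Commun. Math. Phys. {\bf 154}, 347 (1993).

\bibitem{walls} M. Gaudin, Phys. Rev. A {\bf 4}, 386 (1971); J. F. van Diejen and E. Emsiz, arXiv:1602.02152, Sec.~2, where completeness is stated as Theorem 2.1. The ground state is nondegenerate, so its quantum numbers follow by continuity from the impenetrable limit.

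\bibitem{lions} J. L. Lions and E. Magenes, {\em Non-Homogeneous Boundary Value Problems and Applications I} (Springer, Berlin, 1972), chapter 3.

\end{thebibliography}
\end{document}
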